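\documentclass[12pt]{amsart}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\SLC}{SL(2,\mathbb C)}
\newcommand{\tX}{\tilde X}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Boundary slopes and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ and $\beta$ be independent peripheral classes of a knot
exterior, and put $t=\|\beta\|/\|\alpha\|$, where $\|\cdot\|$ is the
Culler-Shalen norm of a norm curve. Ishikawa, Mattman and Shimokawa showed
that, in the basis $(\alpha,\beta)$, the strict boundary slopes associated
to the curve have absolute values on both sides of $t$, unless they are
just $t$ and $-t$. We give a simpler proof: since $\beta$ and $t\alpha$
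have the same norm, the two sides of $t$ are tested by one and the same
triangle inequality. The required property of the norm is derived from a
single trace identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the exterior of a knot in a closed, connected, orientable
$3$-manifold. Write $L=H_1(\p M,\Z)$ and $V=H_1(\p M,\R)$, and choose a
basis $(\mu,\lambda)$ of $L$. The class $\gamma=a\mu+b\lambda$ has
{\em slope} $r_\gamma=a/b$. A primitive class is a {\em strict boundary
class} if it is represented by a boundary curve of an essential surface
that is not a fibre of a fibration of $M$ over the circle. Such classes
are always counted up to sign.

Each $\eta\in L$ has a trace function $I_\eta$ on the $\SLC$-character
variety $X(M)$. A one-dimensional irreducible component $X_0$ of $X(M)$ is
a {\em norm curve} if $I_\eta$ is non-constant on $X_0$ whenever
$\eta\neq 0$. A norm curve determines a {\em Culler-Shalen norm}
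$\|\cdot\|_0$ on $V$, and a finite set of strict boundary classes
{\em associated} to its ideal points. When $M$ is hyperbolic, the
components containing the character of a discrete, faithful representation
are norm curves \cite[Proposition 1.1.1]{cgls}, and the sum of their norms
is the {\em canonical norm} $\|\cdot\|_M$ of \cite{bz2}. We let
$\|\cdot\|$ stand for either $\|\cdot\|_0$ or $\|\cdot\|_M$, and $\B$ for
the set of classes associated to ideal points of the curve or curves that
define it.

Let $\alpha,\beta\in L$ be linearly independent, so that they are a basis
of a sublattice. For a non-zero vector $\gamma=p\alpha+q\beta$ in $V$, set
$s_\gamma=p/q$, with the convention $|1/0|=\infty$. This number is
unchanged when $\gamma$ is rescaled, so it agrees with the slope written
$s_{\tilde\gamma}$ in \cite{ims}.

Our purpose is to give a simpler proof of the following theorem of
Ishikawa, Mattman and Shimokawa.

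\begin{thm}[Theorem 1 \cite{ims}]\label{main}
Let $M$ be a knot exterior, and let $\|\cdot\|$ be the norm of a norm
curve in $X(M)$ or, for hyperbolic $M$, the canonical norm. Given linearly
independent $\alpha,\beta\in L$, put $t=\|\beta\|/\|\alpha\|$. Then either
\begin{enumerate}
\item $\B$ contains classes $\gamma$ and $\delta$ with
$|s_\gamma|<t<|s_\delta|$, or
\item $\B$ consists of exactly two classes $\gamma$ and $\delta$, with
$s_\gamma=-t$ and $s_\delta=t$.
\end{enumerate}
For $\alpha=\mu$ and $\beta=a\mu+b\lambda$, $b>0$, these conclusions read
$|r_\gamma-r_\beta|<t/b<|r_\delta-r_\beta|$ and
$r_\beta-r_\gamma=t/b=r_\delta-r_\beta$, respectively.
\end{thm}

The idea is to look at the vectors $u=\beta+t\alpha$ and
$v=\beta-t\alpha$. A slope with $|s_\gamma|<t$ occurs just when the
triangle inequality for $u+v$ is strict, and a slope with $|s_\delta|>t$
just when the triangle inequality for $u-v$ is strict. But
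$\|u+v\|=\|u-v\|$, so these are the same inequality. The argument also
tells us which alternative holds.

\begin{cor}\label{test}
In Theorem~\ref{main}, alternative {\rm (2)} holds if and only if
\[
\|\beta+t\alpha\|+\|\beta-t\alpha\|=2\|\beta\|.
\]
\end{cor}

Theorem~\ref{main} is used in \cite{ims} to find strict boundary slopes
close to cyclic, finite, and Seifert slopes, extending work of Dunfield
\cite{d} on the cyclic case. The proof in \cite{ims}, the only earlier one
we know of, is already short. (We refer throughout to the arXiv version.)
It compares the normalised pole orders of $I_\alpha^2-4$ and $I_\beta^2-4$
over all ideal points. It then converts quotients of pole orders into
slopes, with a separate case for a zero denominator. That conversion is
taken from the proof of \cite[Lemma 1.4.1]{cgls}, in which the valuation
at an ideal point is extended to a field containing the peripheral
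eigenvalues. Here the equation $\|u+v\|=\|u-v\|$ replaces the comparison,
the quotients and the separate case, and one trace identity replaces the
argument with extended valuations. Beyond the definitions, we quote only
Theorem~\ref{assoc} below, which gives the word ``associated'' its meaning
and is therefore common to both proofs.

The properties of the norm that we use are known, and we prove them so
that no work is left to a citation. Proposition~\ref{formula} goes back to
\cite[Section 1.4]{cgls} and \cite[Lemma 6.2]{bz1}, and Ichihara \cite{i}
has used it to extend the diameter bound of \cite{ims}. The trace identity
is a case of Fricke's, and comparing its dominant terms is a familiar
device for equations of Markoff type. Lemma~\ref{triangle} expresses the
fact that the vertices of the norm ball point along the classes of $\B$.
Convexity of this ball has been used to locate boundary slopes by Dunfield
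\cite[Section 5]{d}, Mattman \cite{ma}, and Ichihara and Mattman
\cite[Section 4]{im}. What we add is the choice of $u$ and $v$, and the
resulting deduction of Theorem~\ref{main}.

Section~\ref{secCS} fixes the definitions and states the quoted theorem.
Section~\ref{secpf} contains the proofs, and Section~\ref{secex}
illustrates each alternative with a knot in $S^3$.

\section{Character variety, Culler-Shalen norm, and boundary
slopes}\label{secCS}

The material of this section comes from \cite{cs} and
\cite[Chapter 1]{cgls}.

The points of $X(M)$ are the characters $\chi_\rho$ of representations
$\rho:\pi_1(M)\to\SLC$. Identifying $L$ with $\pi_1(\p M)$, we obtain for
each $\eta\in L$ a regular function
$I_\eta(\chi_\rho)=\operatorname{trace}\rho(\eta)$.

Let $X_0$ be a norm curve and $\tX_0$ its smooth projective model. The
{\em ideal points} are the finitely many points of $\tX_0$ that lie over
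no point of $X_0$. We regard $I_\eta$ as a rational function on $\tX_0$;
its poles can only be at ideal points. Write $\Pi_x(g)$ for the order of
the pole of a function $g$ at $x$, with $\Pi_x(g)=0$ when $g$ is finite
there. On $L$, the Culler-Shalen norm is defined as the degree of
$I_\eta^2-4$, that is,
\begin{equation}\label{eqdef}
\|\eta\|_0=2\sum_{x\ \mathrm{ideal}}\Pi_x(I_\eta).
\end{equation}
This is positive for $\eta\neq0$, since $I_\eta$ is not constant. It
extends to $V$ by homogeneity and continuity.

Culler and Shalen construct essential surfaces in $M$ from each ideal
point. We need the following standard outcome of their construction. For
the dichotomy in this form, see also \cite[Section 2.3]{d}.

\begin{thm}[\cite{cs}, Section 1.3 \cite{cgls}]\label{assoc}
Let $x$ be an ideal point of a norm curve. Either $I_\eta$ is finite at
$x$ for every $\eta\in L$, or there is exactly one primitive class
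$\gamma\in L$, up to sign, for which $I_\gamma$ is finite at $x$. In the
second case $\gamma$ is a strict boundary class.
\end{thm}

In the second case $\gamma$ is the boundary class of the surfaces
constructed from $x$, and it is called the class {\em associated} to $x$.
In the first case no class is associated to $x$. Note that
Theorem~\ref{assoc} says nothing about the orders of the poles, and so
nothing about the values of the norm.

\section{Proofs}\label{secpf}

We begin by writing the norm in terms of the algebraic intersection form
$\gamma\cdot\eta$ on $V$.

\begin{prop}\label{formula}
There are constants $c_\gamma>0$ such that
\[
\|\eta\|=\sum_{\gamma\in\B}c_\gamma\,|\gamma\cdot\eta|
\qquad\text{for all }\eta\in V.
\]
\end{prop}

\begin{proof}
For $\gamma,\eta\in L$, the commuting matrices $\rho(\gamma)$ and
$\rho(\eta)$ share an eigenvector. So $I_\gamma$, $I_\eta$ and
$I_{\eta+\gamma}$ take values of the form $y+y^{-1}$, $z+z^{-1}$ and
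$yz+(yz)^{-1}$, and expanding gives
\[
I_\eta^2+I_{\eta+\gamma}^2+I_\gamma^2-I_\eta I_{\eta+\gamma}I_\gamma=4.
\]
Let $\gamma$ be associated to the ideal point $x$, so that $I_\gamma$ is
finite at $x$. Then $\Pi_x(I_{\eta+\gamma})=\Pi_x(I_\eta)$. Otherwise the
square of the function with the higher pole would have a higher pole than
every other term of the identity.

Complete $\gamma$ to a basis $(\gamma,\xi)$ of $L$ and write
$\eta=m\gamma+n\xi$. The function $I_{n\xi}$ is a (Chebyshev) polynomial
of degree $|n|$ in $I_\xi$, so
\[
\Pi_x(I_\eta)=\Pi_x(I_{n\xi})=|n|\,\Pi_x(I_\xi)
=|\gamma\cdot\eta|\,\Pi_x(I_\xi).
\]
By Theorem~\ref{assoc} we have $\Pi_x(I_\xi)>0$, and ideal points with no
associated class contribute nothing to (\ref{eqdef}). Summing over the
ideal points of the curve or curves gives the formula on $L$, and hence
on $V$.
\end{proof}

Say that $\gamma$ {\em separates} two vectors of $V$ if they lie strictly
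on opposite sides of the line $\R\gamma$.

\begin{lem}\label{triangle}
For $u,v\in V$, the inequality $\|u+v\|\leq\|u\|+\|v\|$ is strict if and
only if some class in $\B$ separates $u$ and $v$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{formula} term by term. The inequality
$|\gamma\cdot u+\gamma\cdot v|\leq|\gamma\cdot u|+|\gamma\cdot v|$ is
strict exactly when $(\gamma\cdot u)(\gamma\cdot v)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $u=\beta+t\alpha$ and $v=\beta-t\alpha$. Then
\[
\|u+v\|=2\|\beta\|=2t\|\alpha\|=\|u-v\|.
\]
By Lemma~\ref{triangle}, some class in $\B$ separates $u$ and $v$ if and
only if some class in $\B$ separates $u$ and $-v$. A class $\gamma$ is of
the first kind when its line meets $\{\beta+p\alpha:|p|<t\}$, that is,
when $|s_\gamma|<t$. It is of the second kind when its line meets
$\{t\alpha+q\beta:|q|<1\}$, that is, when $|s_\gamma|>t$.

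If both kinds occur, we have (1). If neither occurs, every $\gamma\in\B$
has $s_\gamma=\pm t$ and so is parallel to $u$ or to $v$. Since $\|u\|$
and $\|v\|$ are positive, Proposition~\ref{formula} shows that both
directions appear, and we have (2).

Finally, if $\alpha=\mu$ and $\beta=a\mu+b\lambda$, then
$p\alpha+q\beta=(p+qa)\mu+qb\lambda$. Thus $r_\gamma=r_\beta+s_\gamma/b$,
which gives the last assertion.
\end{proof}

For the canonical norm, note that in case (2) both classes are associated
to each of the curves separately, since $u$ and $v$ have positive norm on
each curve.

\begin{proof}[Proof of Corollary~\ref{test}]
We have just seen that (2) holds exactly when no class in $\B$ separates
$u$ and $v$. By Lemma~\ref{triangle} this means
$\|u\|+\|v\|=\|u+v\|=2\|\beta\|$.
\end{proof}

\section{Examples}\label{secex}

In both examples $(\mu,\lambda)$ is the usual meridian-longitude pair and
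$\alpha=\mu$. We abbreviate $\|n\mu+\lambda\|_0$ to $\|n\|_0$. The norms
and boundary slopes are read from \cite[Section 4]{ims}.

\subsection{The $(-2,3,7)$ pretzel knot}

Let $\beta$ be the cyclic class of slope $18$. Since
$\|\mu\|_0=\|18\|_0=12$, we have $t=1$, and $u$ and $v$ are the classes of
slopes $19$ and $17$. Now
\[
\|19\|_0+\|17\|_0=12+20>24=2\|18\|_0.
\]
This one inequality yields both a strict boundary slope in $(17,19)$ and a
strict boundary slope outside $[17,19]$. In fact the associated slopes are
$16$, $37/2$ and $20$.

\subsection{The figure eight knot}

Let $\beta=\lambda$. Since $\|\mu\|_0=4$ and $\|\lambda\|_0=16$, we have
$t=4$, and $u$ and $v$ are the classes of slopes $4$ and $-4$. This time
\[
\|4\|_0+\|{-4}\|_0=16+16=2\|\lambda\|_0.
\]
As Corollary~\ref{test} requires, the associated slopes are exactly $4$
and $-4$.

\end{document}
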